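\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of endpoint variation and jump inequalities]{An elementary proof of the endpoint variation and jump inequalities for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhojak and Shrivastava proved that the variation and jump operators of a homogeneous singular integral with kernel in $L\log L(\Sp^{d-1})$ are of weak type $(1,1)$. We give a short proof of this theorem, quoting only the known $L^2$ bounds for these operators. Truncation at slowly varying radii replaces the Rademacher--Menshov theorem, the shifted dyadic grids and the separation of long and short jumps. A divergence identity replaces Seeger's microlocal estimates, so the argument also reproves the weak type theorems of Seeger and of Lai.
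\end{abstract}

\maketitle

\section{Introduction}

Suppose that a family of functions $\{F_t:t>0\}$ is expected to converge almost everywhere as $t\to0$. A maximal inequality reduces this question to a dense class of data, but says little about how the family fluctuates on the way to its limit. Variation and jump inequalities measure these fluctuations, and give convergence with no need for a dense class.

For $1\le q<\infty$, the $q$-variation of the family is
\[
V_q(F_t(x))=\sup_{0<t_0<\dots<t_N}\Big(\sum_{i=1}^{N}|F_{t_i}(x)-F_{t_{i-1}}(x)|^q\Big)^{1/q},
\]
with the usual modification for $q=\infty$. For $\lambda>0$, the jump function $N_\lambda(F_t(x))$ is the supremum of the integers $N\ge0$ for which there are $0<s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N$ with $|F_{t_i}(x)-F_{s_i}(x)|>\lambda$ for all $i$. This is at least the number of jumps along any single chain, which is the count used in \cite{BS}.

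Inequalities for these quantities were found by L\'epingle \cite{Lep} for martingales and by Bourgain \cite{Bou} for ergodic averages. Campbell, Jones, Reinhold and Wierdl \cite{CJRW0,CJRW} brought them to singular integrals, and Jones, Seeger and Wright \cite{JSW} developed a general theory.

\subsection{Rough singular integral operators}
Let $d\ge2$, and let $\Omega\in L\log L(\Sp^{d-1})$ satisfy
\begin{equation}\label{meanzero}
\int_{\Sp^{d-1}}\Omega\,d\sigma=0.
\end{equation}
Writing $y'=y/|y|$, we consider
\[
T_{\Omega,\epsilon}f(x)=\int_{|y|>\epsilon}\frac{\Omega(y')}{|y|^d}f(x-y)\,dy,\qquad
T_\Omega^*f=\sup_{\epsilon>0}|T_{\Omega,\epsilon}f|,
\]
and $T_\Omega f=\lim_{\epsilon\to0}T_{\Omega,\epsilon}f$. The $L^p$ theory of $T_\Omega$ and $T_\Omega^*$, $1<p<\infty$, goes back to Calder\'on and Zygmund \cite{CZ}. Building on work of Christ \cite{Chr}, Christ and Rubio de Francia \cite{CR} proved that $T_\Omega$ is of weak type $(1,1)$ in the plane, as did Hofmann \cite{Hof} for $\Omega\in L^r$, $r>1$. Seeger \cite{See} treated all dimensions. For $T^*_\Omega$, estimates near $L^1$ were obtained by Honz\'ik \cite{Hon} and by Bhojak and Mohanty \cite{BM}, and the weak type $(1,1)$ bound by Lai \cite{Lai}.

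The $L^p$ bounds for the variation and jump operators are in \cite{CJRW,JSW,DHL}. Their behaviour on $L^1$ was raised as a question in \cite{JSW} and settled by Bhojak and Shrivastava \cite{BS}. Later work concerns weighted estimates \cite{CLW}, and maximal truncations for non-convolution kernels \cite{LX} and in the noncommutative setting \cite{CL}. The arguments of \cite{Lai,BS,LX,CL} all combine Seeger's microlocal decomposition with a linearization built on dyadic grids. The purpose of this article is to prove the theorem of \cite{BS} without either.

\section{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. In the two lemmas $C$ depends only on $d$. Elsewhere it may also depend on $\Omega$ and $q$, but never on $\lambda$. A cube $Q$ has centre $c_Q$ and \emph{diameter} $\ell_Q$.

An \emph{admissible family} is a finite collection $\Q$ of disjoint cubes, together with functions $b_Q$ vanishing outside $Q$ such that
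\[
\int b_Q=0,\qquad \|b_Q\|_1\le2^{d+1}|Q|.
\]
We always put $\mu=\sum_{Q\in\Q}|Q|$. Finally, let $\varphi(t)=(1-|\log_2t|)_+$ for $t>0$. This function is supported in $[\frac12,2]$ and satisfies $|\varphi'|\le3$ and $\sum_{s\in\Z}\varphi(2^{-s}t)=1$.

\section{Main result}

\begin{theorem}[Bhojak--Shrivastava \cite{BS}]\label{main}
Let $\Omega\in L\log L(\Sp^{d-1})$ satisfy \eqref{meanzero}. For all $f\in L^1(\R^d)$ and $\alpha,\lambda>0$,
\[
\big|\{x:\lambda[N_\lambda(T_{\Omega,\epsilon}f(x))]^{1/2}>\alpha\}\big|\lesssim\frac{\|f\|_1}{\alpha},
\]
and, for $2<q\le\infty$,
\[
\big|\{x:V_q(T_{\Omega,\epsilon}f(x))>\alpha\}\big|\lesssim\frac{\|f\|_1}{\alpha}.
\]
\end{theorem}

Since $T_{\Omega,\epsilon}f\to0$ almost everywhere as $\epsilon\to\infty$, we have $T_\Omega^*f\le V_3(T_{\Omega,\epsilon}f)$. This gives the theorems of Lai and Seeger, neither of which is used in our proof.

\begin{corollary}[\cite{Lai,See}]
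Under the same hypotheses, $T_\Omega^*$ and $T_\Omega$ are of weak type $(1,1)$.
\end{corollary}

\section{Methodology of the proof of Theorem \ref{main}}

We make a Calder\'on--Zygmund decomposition of $f$. As in \cite{BS}, the good part is handled by the $L^2$ theory. The following is the only result that we quote; its first half is due to Campbell, Jones, Reinhold and Wierdl \cite{CJRW}.

\begin{theorem}[{\cite[Theorem 1.2]{DHL}}]\label{L2}
Let $\Omega\in L\log L(\Sp^{d-1})$ satisfy \eqref{meanzero}, and let $q>2$. For $g\in L^2(\R^d)$,
\[
\|V_q(T_{\Omega,\epsilon}g)\|_2\lesssim\|g\|_2,\qquad
\sup_{\lambda>0}\big\|\lambda[N_\lambda(T_{\Omega,\epsilon}g)]^{1/2}\big\|_2\lesssim\|g\|_2.
\]
\end{theorem}

Following \cite{Chr,CR,See}, we split the bad part according to the ratio $R=2^s$ between the scale of the kernel and the size of the cube, and we truncate $\Omega$ at a small power of $R$. Three steps remain.

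\emph{From variation to maximal function.} For each $s$, the $1$-variation is trivially bounded in $L^1$, and
\begin{equation}\label{interp}
V_2(F_t)^2\le2\sup_t|F_t|\cdot V_1(F_t).
\end{equation}
So it suffices to show that the maximal function is small outside a small set. Long and short jumps need not be distinguished.

\emph{From maximal function to linear sums.} Suppose that the truncation radius $\epsilon(x)$ has a small Lipschitz constant. Then the contribution of a cube $Q$ may be truncated at the fixed radius $\epsilon(c_Q)$ instead, with a small error, and the result is a sum of convolutions. We construct a few such radii so that, at most points, very little mass lies between consecutive ones. Their number is a small power of $R$, so a union bound suffices.

The idea of discarding the points where many scales overlap comes from Krause and Lacey \cite{KL} and Lai \cite{Lai}, and is used here in the non-recursive form of \cite{BS}. Counting cubes in thin shells also appears in \cite{BS}. Cutting a sum into pieces of equal mass recalls the Christ--Kiselev lemma \cite{CK}, and Lipschitz stopping scales are familiar from the work of David and Semmes \cite{DS}.

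\emph{The linear estimate.} The sums of convolutions are controlled by the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{linear}
Let $\Q$ be an admissible family, let $R\ge1$ and $R^{-1}\le\delta\le1$, and put $r_Q=R\ell_Q$. Let $|\omega|\le1$ on $\Sp^{d-1}$. For each $Q$, let $\phi_Q$ be a Lipschitz function supported in $[r_Q/2,2r_Q]$ with $|\phi_Q|\le1$ and $|\phi_Q'|\le\delta/\ell_Q$. Then the kernels $k_Q(y)=\omega(y')|y|^{-d}\phi_Q(|y|)$ satisfy
\[
\Big\|\sum_{Q\in\Q}k_Q*b_Q\Big\|_2^2\lesssim\delta\mu.
\]
\end{lemma}

The source of the gain is Seeger's \cite{See}. One cuts the kernel into narrow sectors, bounds the contribution of each sector by tubes, and uses the fact that few directions are nearly orthogonal to a given frequency. Seeger's decomposition leaves a remainder that is estimated in $L^1$ by oscillatory integrals, and \cite{BS} converts the two estimates into one $L^2$ bound by interpolation with BMO. We instead write $b_Q$ as a divergence and integrate by parts once, which leaves no remainder. To our knowledge this argument and the use of Lipschitz radii are new in this problem.

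\section{Proof of Theorem \ref{main}}

Let $f\in L^1(\R^d)$. For almost every $x$, the integral defining $T_{\Omega,\epsilon}f(x)$ converges absolutely for all $\epsilon>0$. Indeed, a ball of radius $n$ lies in a shell of thickness $2n$ about the origin, so Fubini's theorem gives
\[
\int_{|x|<n}\int_{|y|>1/n}\frac{|\Omega(y')|}{|y|^d}|f(x-y)|\,dy\,dx\le\log(1+2n^2)\|\Omega\|_1\|f\|_1.
\]
At such points $T_{\Omega,\epsilon}f(x)$ is continuous in $\epsilon$, so all suprema may be taken over rational parameters.

Replacing $(f,\lambda)$ by $(f/\alpha,\lambda/\alpha)$, we assume $\alpha=1$. The Calder\'on--Zygmund decomposition at height $1$ gives $f=g+b$, where $\|g\|_2^2\le2^d\|f\|_1$ and $b=\sum_{Q\in\Q}b_Q$. Here $\mu\le\|f\|_1$, and every finite subfamily of $\Q$ is admissible. From the definitions,
\begin{align*}
\lambda[N_\lambda(T_{\Omega,\epsilon}f)]^{1/2}&\le\lambda[N_{\lambda/2}(T_{\Omega,\epsilon}g)]^{1/2}+2V_2(T_{\Omega,\epsilon}b),\\
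V_q(T_{\Omega,\epsilon}f)&\le V_q(T_{\Omega,\epsilon}g)+V_2(T_{\Omega,\epsilon}b).
\end{align*}
By Theorem \ref{L2} and Chebyshev's inequality, the terms involving $g$ exceed $\frac12$ only on a set of measure $\lesssim\|f\|_1$. Both assertions of Theorem \ref{main} therefore follow from
\begin{equation}\label{goal}
\big|\{V_2(T_{\Omega,\epsilon}b)>\tfrac14\}\big|\lesssim\mu.
\end{equation}
Since $V_2$ is lower semicontinuous under pointwise convergence, dominated convergence and Fatou's lemma allow us to assume that $\Q$ is finite.

For $\omega\in L^1(\Sp^{d-1})$ and $s\in\Z$, put
\[
F^{s,\omega}_\epsilon(x)=\sum_{Q\in\Q}\int_{|y|>\epsilon}\frac{\omega(y')}{|y|^d}\,\varphi\Big(\frac{|y|}{2^s\ell_Q}\Big)b_Q(x-y)\,dy.
\]
The $1$-variation in $\epsilon$ is at most the same expression with absolute values inside the integrals and $\epsilon=0$. Hence
\begin{equation}\label{V1}
\|V_1(F_\epsilon^{s,\omega})\|_1\lesssim\|\omega\|_1\,\mu.
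\end{equation}

Let $s_0=6(d+7)$ and $E=\bigcup_QB(c_Q,2^{s_0+1}\ell_Q)$, so that $|E|\lesssim\mu$. If $x\notin E$ and $x-y\in Q$, then $|y|\ge2^{s_0}\ell_Q$. Thus $T_{\Omega,\epsilon}b=\sum_{s\ge s_0}F_\epsilon^{s,\Omega}$ almost everywhere outside $E$. For $s\ge s_0$ set
\[
\eta_s=2^{-s/(d+7)}\le\tfrac1{64},\qquad
\Omega_s=\Omega\,\one_{\{|\Omega|\le\eta_s^{-1/2}\}}.
\]
Almost everywhere outside $E$ we then have
\begin{equation}\label{split}
V_2(T_{\Omega,\epsilon}b)\le\sum_{s\ge s_0}V_1(F_\epsilon^{s,\Omega-\Omega_s})+\sum_{s\ge s_0}V_2(F_\epsilon^{s,\Omega_s}).
\end{equation}

\subsection{Estimate for the large part of the kernel}
By \eqref{V1}, the first sum in \eqref{split} has $L^1$ norm at most a constant times
\[
\mu\sum_{s\ge s_0}\int_{|\Omega|>\eta_s^{-1/2}}|\Omega|\,d\sigma
\lesssim\mu\int|\Omega|\log(2+|\Omega|)\,d\sigma\lesssim\mu.
\]
So it exceeds $\frac18$ only on a set of measure $\lesssim\mu$.

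\subsection{Estimate for the bounded part of the kernel}
We use the following maximal estimate.

\begin{lemma}\label{maximal}
Let $\Q$ be an admissible family, let $|\omega|\le1$, and let $s\ge s_0$. There is a set $E_s$ with $|E_s|\lesssim\eta_s\mu$ such that
\[
\sup_{\epsilon>0}|F_\epsilon^{s,\omega}(x)|\lesssim\eta_s\qquad\text{for all }x\notin E_s.
\]
\end{lemma}

Applied to $\omega=\eta_s^{1/2}\Omega_s$, the lemma gives $\sup_\epsilon|F_\epsilon^{s,\Omega_s}|\lesssim\eta_s^{1/2}$ outside $E_s$. By \eqref{interp} and \eqref{V1},
\[
\int_{\R^d\setminus E_s}V_2(F_\epsilon^{s,\Omega_s})^2\,dx\lesssim\eta_s^{1/2}\,\|V_1(F_\epsilon^{s,\Omega_s})\|_1\lesssim\eta_s^{1/2}\mu.
\]
The set $\bigcup_sE_s$ has measure $\lesssim\mu$. On its complement, the second sum in \eqref{split} has $L^2$ norm $\lesssim\sum_s\eta_s^{1/4}\mu^{1/2}\lesssim\mu^{1/2}$. Hence this sum also exceeds $\frac18$ only on a set of measure $\lesssim\mu$. This proves \eqref{goal}, and it remains to prove the two lemmas.

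\subsection{Proof of Lemma \ref{maximal}}
Write $\eta=\eta_s$, $R=2^s=\eta^{-(d+7)}$, $r_Q=R\ell_Q$, $F_\epsilon=F_\epsilon^{s,\omega}$, and $K_Q(y)=\omega(y')|y|^{-d}\varphi(|y|/r_Q)$. Given a point $x$, put $\rho_Q=|x-c_Q|$, and call $Q$ \emph{active} at $x$ if $r_Q/4\le\rho_Q\le3r_Q$. Since $\ell_Q\le\eta r_Q$,
\begin{equation}\label{support}
K_Q(y)b_Q(x-y)\ne0\quad\Longrightarrow\quad\big||y|-\rho_Q\big|\le\eta r_Q\ \text{ and $Q$ is active at $x$.}
\end{equation}
Each cube contributes little:
\begin{equation}\label{onecube}
\int|K_Q(y)b_Q(x-y)|\,dy\lesssim r_Q^{-d}|Q|\lesssim R^{-d}.
\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{shell}
\#\{Q\text{ active at }x:\ |\rho_Q-t|\le5\eta r_Q\}\lesssim\eta R^d.
\end{equation}
Indeed, these cubes satisfy $r_Q/8\le t\le4r_Q$, so $|Q|\approx(t/R)^d$. They are disjoint and lie in the shell $\{z:||x-z|-t|\le48\eta t\}$, which has measure $\lesssim\eta t^d$.

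\subsubsection{The radii}
For $x\in\R^d$, $t\ge0$ and $m=0,1,2,\dots$, define
\[
\tau(x,t)=\sum_{Q\in\Q}\Big(4-\frac{t+\eta|x-c_Q|}{r_Q}\Big)_+,\qquad
\epsilon_m(x)=\min\{t\ge0:\tau(x,t)\le m\eta^2R^d\}.
\]
The minimum exists because $\tau(x,\cdot)$ is continuous, non-increasing and eventually zero. Clearly $\epsilon_0\ge\epsilon_1\ge\cdots$. If $\epsilon_m(x)>0$, then $\tau(x,\epsilon_m(x))=m\eta^2R^d$, and otherwise $\epsilon_{m+1}(x)=\epsilon_m(x)=0$. In both cases
\begin{equation}\label{drop}
\tau(x,\epsilon_{m+1}(x))-\tau(x,\epsilon_m(x))\le\eta^2R^d.
\end{equation}
The triangle inequality gives $\tau(z,t+\eta|x-z|)\le\tau(x,t)$, and therefore
\begin{equation}\label{lip}
|\epsilon_m(x)-\epsilon_m(z)|\le\eta|x-z|.
\end{equation}

If $Q$ is active at $x$, its term in $\tau(x,t)$ is positive and has slope $-1/r_Q$ for $0\le t\le3r_Q$. In particular $\epsilon_0(x)>3r_Q$ for every active $Q$, so that
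\begin{equation}\label{top}
F_\epsilon(x)=0\qquad\text{for }\epsilon\ge\epsilon_0(x).
\end{equation}

\subsubsection{Comparison with linear sums}
Let $\zeta(t)=\min\{1,\max\{t,0\}\}$, and set
\[
\zeta_{m,Q}(y)=\zeta\Big(\frac{|y|-\epsilon_m(c_Q)}{\eta r_Q}\Big),\qquad
U_m=\sum_{Q\in\Q}(\zeta_{m,Q}K_Q)*b_Q.
\]
We claim that
\begin{equation}\label{compare}
|F_\epsilon(x)-U_m(x)|\lesssim\eta\qquad\text{whenever }\epsilon_{m+1}(x)\le\epsilon\le\epsilon_m(x).
\end{equation}
Write $t_1=\epsilon_{m+1}(x)$ and $t_2=\epsilon_m(x)$. We have
\[
F_\epsilon(x)-U_m(x)=\sum_{Q\text{ active at }x}\int\big(\one_{\{|y|>\epsilon\}}-\zeta_{m,Q}(y)\big)K_Q(y)b_Q(x-y)\,dy.
\]
By \eqref{onecube}, it is enough to show that $O(\eta R^d)$ terms are non-zero. For an active cube, \eqref{lip} gives $|\epsilon_m(c_Q)-t_2|\le3\eta r_Q$. There are three cases.
\begin{enumerate}
\item $\rho_Q>t_2+5\eta r_Q$ or $\rho_Q<t_1-5\eta r_Q$. By \eqref{support}, wherever $K_Q(y)b_Q(x-y)\neq0$ the two cutoffs are both $1$ or both $0$, respectively. The term vanishes.
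\item $\rho_Q$ is within $5\eta r_Q$ of $t_1$ or of $t_2$. By \eqref{shell} there are $O(\eta R^d)$ such cubes.
\item $t_1+5\eta r_Q<\rho_Q<t_2$. As $t$ increases from $t_1$ to $\rho_Q$, the term of $Q$ in $\tau(x,t)$ falls by $(\rho_Q-t_1)/r_Q>\eta$. All terms of $\tau$ are non-increasing, so by \eqref{drop} there are at most $\eta R^d$ such cubes.
\end{enumerate}
This proves \eqref{compare}.

\subsubsection{The exceptional set}
Let $N=\lceil\eta^{-d-3}\rceil$ and
\[
E_s=\{\epsilon_N>0\}\cup\bigcup_{0\le m<N}\{|U_m|>\eta\}.
\]
If $x\notin E_s$, every $\epsilon\in(0,\epsilon_0(x)]$ lies in an interval $[\epsilon_{m+1}(x),\epsilon_m(x)]$ with $m<N$. So \eqref{compare} and \eqref{top} give $\sup_\epsilon|F_\epsilon(x)|\lesssim\eta$.

To estimate $|E_s|$, note first that $\int\tau(x,0)\,dx\lesssim\sum_Q(r_Q/\eta)^d\lesssim\eta^{-d}R^d\mu$. Hence
\[
|\{\epsilon_N>0\}|=|\{\tau(\cdot,0)>N\eta^2R^d\}|\lesssim N^{-1}\eta^{-d-2}\mu\le\eta\mu.
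\]
Next, the radial factor $\varphi(|y|/r_Q)\zeta_{m,Q}(y)$ has derivative at most $3/r_Q+1/(\eta r_Q)\le2/(\eta r_Q)$ in absolute value. Lemma \ref{linear} thus applies to $U_m$ with $\delta=2/(\eta R)=2\eta^{d+6}$, and
\[
\sum_{0\le m<N}|\{|U_m|>\eta\}|\lesssim N\eta^{-2}\eta^{d+6}\mu\lesssim\eta\mu.
\]
This completes the proof of Lemma \ref{maximal}.\qed

\appendix
\section{The linear estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\sigma_\delta\approx\delta^{d-1}$ be the measure of a cap $\{\theta\in\Sp^{d-1}:|\theta-e|\le\delta\}$. For $e\in\Sp^{d-1}$, put
\[
\omega_e(\theta)=\sigma_\delta^{-1}\omega(\theta)\one_{\{|\theta-e|\le\delta\}},\quad
k_{Q,e}(y)=\frac{\omega_e(y')}{|y|^d}\phi_Q(|y|),\quad
u_e=\sum_Qk_{Q,e}*b_Q.
\]
The function to be estimated is $u=\int u_e\,d\sigma(e)$. We keep $e$ fixed until the last step.

\smallskip
\emph{Tubes.} Let $Z=\{y:|y\cdot e|\le3R,\ |y-(y\cdot e)e|\le3\delta R\}$ and $Z_Q=c_Q+\ell_QZ$. Then $|Z_Q|\approx\delta^{d-1}r_Q^d$, so $|k_{Q,e}|\lesssim|Z_Q|^{-1}$. Since $\delta R\ge1$, the tube $Z_Q$ contains both $Q$ and $Q+\operatorname{supp}k_{Q,e}$. Therefore
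\begin{equation}\label{ue}
|u_e|\lesssim W:=\sum_Q\frac{|Q|}{|Z_Q|}\one_{Z_Q}.
\end{equation}
The set $Z$ is convex and symmetric. So if $\ell_P\le\ell_Q$ and $Z_P$ meets $Z_Q$, then $P\subset Z_P\subset c_Q+3\ell_QZ$. As the cubes $P\in\Q$ are disjoint,
\begin{equation}\label{W}
\|W\|_2^2\le2\sum_Q\frac{|Q|}{|Z_Q|}\sum_{P:\,\ell_P\le\ell_Q}|P|\,\frac{|Z_P\cap Z_Q|}{|Z_P|}\le2\cdot3^d\mu.
\end{equation}

\smallskip
\emph{A divergence identity.} We show that, in the sense of distributions,
\begin{equation}\label{div}
e\cdot\nabla u_e=\dv v_e\qquad\text{for a vector field $v_e$ with }|v_e|\lesssim\delta W.
\end{equation}
First, $b_Q=\dv a_Q$, where $a_Q$ is given by the standard formula
\[
a_Q(x)=-(x-c_Q)\int_0^1b_Q\Big(c_Q+\frac{x-c_Q}{t}\Big)\frac{dt}{t^{d+1}}.
\]
Indeed, the substitution $x=c_Q+t(z-c_Q)$ shows that $a_Q$ vanishes outside $Q$, that $\|a_Q\|_1\le\ell_Q\|b_Q\|_1$, and that for a test function $\psi$,
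\[
-\int a_Q\cdot\nabla\psi=\int\big(\psi(z)-\psi(c_Q)\big)b_Q(z)\,dz=\int\psi\,b_Q.
\]
Second, let $h_Q(r)=\phi_Q(r)/r$. In polar coordinates,
\[
\int k_{Q,e}(y)\,y'\cdot\nabla\psi(y)\,dy=\int\omega_e(\theta)\int_0^\infty h_Q(r)\,\partial_r[\psi(r\theta)]\,dr\,d\sigma(\theta).
\]
Integrating by parts in $r$, we find
\[
\dv(y'k_{Q,e})=\widetilde k_{Q,e},\qquad\text{where }\ \widetilde k_{Q,e}(y)=\omega_e(y')|y|^{1-d}h_Q'(|y|).
\]
Since $|\phi_Q'|\le\delta/\ell_Q$ and $1/r_Q\le\delta/\ell_Q$, we have $|\widetilde k_{Q,e}|\lesssim\delta\ell_Q^{-1}|Z_Q|^{-1}$. Writing $e=(e-y')+y'$ gives $e\cdot\nabla k_{Q,e}=\dv((e-y')k_{Q,e})+\widetilde k_{Q,e}$. Also $\widetilde k_{Q,e}*b_Q=\dv(\widetilde k_{Q,e}*a_Q)$. Hence $e\cdot\nabla u_e=\dv v_e$ with
\[
v_e=\sum_Q\Big[\big((e-y')k_{Q,e}\big)*b_Q+\widetilde k_{Q,e}*a_Q\Big].
\]
Both terms in the bracket vanish outside $Z_Q$. The first is $O(\delta|Q|/|Z_Q|)$ because $|e-y'|\le\delta$ wherever $k_{Q,e}\ne0$. The second obeys the same bound because $\|a_Q\|_1\lesssim\ell_Q|Q|$. This proves \eqref{div}.

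\smallskip
\emph{Integration over the directions.} Put $w(e,\xi)=1+\delta^{-2}(e\cdot\xi')^2$. By \eqref{div}, $|e\cdot\xi'|\,|\widehat{u_e}(\xi)|\le|\widehat{v_e}(\xi)|$. Plancherel's theorem and \eqref{ue}--\eqref{div} give, uniformly in $e$,
\begin{equation}\label{weighted}
\int w(e,\xi)|\widehat{u_e}(\xi)|^2\,d\xi\lesssim\|u_e\|_2^2+\delta^{-2}\|v_e\|_2^2\lesssim\mu.
\end{equation}
On the other hand, for every $\xi\ne0$,
\[
\int_{\Sp^{d-1}}\frac{d\sigma(e)}{w(e,\xi)}\approx\int_0^\pi\frac{\sin^{d-2}t}{1+\delta^{-2}\cos^2t}\,dt\lesssim\delta.
\]
By the Cauchy--Schwarz inequality in $e$,
\[
|\widehat u(\xi)|^2\lesssim\delta\int_{\Sp^{d-1}}w(e,\xi)|\widehat{u_e}(\xi)|^2\,d\sigma(e).
\]
Integrating in $\xi$ and using \eqref{weighted}, we obtain $\|u\|_2^2\lesssim\delta\mu$.
\end{proof}

\end{document}
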